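\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemm}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Defin}{Definition}
\theoremstyle{definition}
\newtheorem{rema}{Remark}

\newcommand{\av}{{\rm Avg}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\lb}{{\rm LBMO}}
\newcommand{\bmo}{{\rm BMO}}
\newcommand{\eps}{\varepsilon}

\title[The 2D Euler equations in LBMO]{A short proof of the global well-posedness of the 2D Euler equations with vorticity in LBMO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{76B03; 35Q31}
\keywords{2D Euler equations, unbounded vorticity, logarithmic BMO space, composition estimate}

\begin{document}

\begin{abstract}
Bernicot and Keraani proved that the 2D Euler equations are globally well-posed for vorticities in $L^p\cap\lb$, where $\lb$ is a space lying strictly between $L^\infty$ and $\bmo$. Their proof rests on a composition estimate, obtained by summing over the scales of a Whitney covering. We show that this estimate follows from Fubini's theorem at a single scale. Together with one lemma on the truncated Biot--Savart kernel, this gives a short proof of the whole theorem, which uses no earlier existence or uniqueness result for the Euler equations.
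\end{abstract}

\maketitle

\section{Introduction}

The velocity $u$ and the pressure $P$ of an ideal incompressible fluid filling the plane obey the Euler system
\begin{equation}\label{E}
\partial_tu+u\cdot\nabla u+\nabla P=0,\qquad \nabla\cdot u=0,\qquad u_{|t=0}=u_0.
\end{equation}
In terms of the vorticity $\omega=\partial_1u_2-\partial_2u_1$ it reads
\begin{equation}\label{V}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=K\ast\omega,\qquad K(x)=\frac{x^\perp}{2\pi|x|^2}.
\end{equation}
Fix $p\in\,]1,2[$ and write $\R_+=[0,\infty[$. A \emph{weak solution} of \eqref{V} with datum $\omega_0$ is a pair $(u,\omega)$ such that $\omega\in L^\infty_{\rm loc}(\R_+,L^p)$, $u=K\ast\omega$, the product $u\omega$ is locally integrable, and
$$
\int_0^\infty\!\!\int_{\R^2}(\partial_t\varphi+u\cdot\nabla\varphi)\,\omega\,dx\,dt+\int_{\R^2}\varphi(0,x)\,\omega_0(x)\,dx=0
$$
for every $\varphi\in C_0^\infty(\R_+\times\R^2)$.

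Yudovich proved existence and uniqueness for bounded vorticities \cite{Y1}, and later for vorticities whose $L^r$ norms grow slowly with $r$ \cite{Y2}. An elementary account of this theory is given by Crippa and Stefani \cite{CS}. Vishik \cite{Vi} showed that uniqueness still holds when the vorticity stays bounded in $L^p\cap\bmo$. The difficulty is to propagate such a bound, and indeed a recent preprint of Shikh Khalil \cite{SK} exhibits norm inflation in $\bmo$. Bernicot and Keraani \cite{BK} found a smaller space, still containing unbounded functions, which is propagated.

In what follows balls are open, $\lambda B$ is the ball $B$ dilated by $\lambda$ about its center, and $\av_E(f)=|E|^{-1}\int_Ef$. An intersection of spaces carries the sum of the norms. We write $a\lesssim b$ when $a\le Cb$ with $C$ an absolute constant.

\begin{Defin}[\cite{BK}]
The space $\lb$ consists of the functions $f\in L^1_{\rm loc}(\R^2)$ for which
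$$
\|f\|_{\lb}:=\|f\|_{\bmo}+\sup_{B_1,B_2}\frac{|\av_{B_2}(f)-\av_{B_1}(f)|}{1+\ln\big(\frac{1-\ln r_2}{1-\ln r_1}\big)}
$$
is finite. Here $\|f\|_{\bmo}=\sup_B\av_B|f-\av_B(f)|$, and $B_1,B_2$ range over the balls of radii $r_1,r_2$ with $r_1\le1$ and $2B_2\subset B_1$.
\end{Defin}

Our purpose is to give a simple proof of their theorem.

\begin{Theo}[Bernicot--Keraani]\label{main}
Let $p\in\,]1,2[$ and $\omega_0\in L^p\cap\lb$. Then \eqref{V} has a global weak solution satisfying
\begin{equation}\label{bound}
\|\omega(t)\|_{L^p\cap\lb}\le C_0\exp(C_0t),\qquad\forall\,t\ge0,
\end{equation}
where $C_0=C\|\omega_0\|_{L^p\cap\lb}$ and $C$ is an absolute constant. It is the only weak solution with $\omega\in L^\infty_{\rm loc}(\R_+,L^p\cap\bmo)$. More generally, it is the only one with $\omega\in L^\infty_{\rm loc}(\R_+,L^p\cap L^2)$ and $u\in L^\infty_{\rm loc}(\R_+,L^\infty)$.
\end{Theo}

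The following remarks compare the proof with earlier ones.

\begin{rema}
As in \cite{BK}, the bound \eqref{bound} comes from Gronwall's lemma and an estimate of $f\circ\psi$ for a measure preserving homeomorphism $\psi$ (Theorem~\ref{comp}). This requires averaging $f$ over a distorted ball $\psi(B)$. In \cite{BK} that set is cut into Whitney balls, the measure of each generation is estimated, and the resulting series is split at an optimized index, in five cases depending on the radii. The extensions \cite{BH,Ha} build on the same method. Chen, Miao and Zheng \cite{CMZ} replaced the covering by the John--Nirenberg inequality in the bi-Lipschitz estimate of \cite{BK2}. Their argument costs a factor $\ln(|\tilde B|/|B|)$, where $\tilde B$ is a ball containing $\psi(B)$, and this factor is unbounded for the merely H\"older continuous flows that occur here.

The new point is that one need not stay inside $\psi(B)$. For a suitable $\eps$, the $\eps$-neighborhood of $\psi(B)$ lies in $\psi(2B)$, whose measure is only $4|B|$. By Fubini's theorem, the mean of a nonnegative function over $\psi(B)$ is then at most four times its largest mean over nearby balls of radius $\eps$. No covering or series is needed, and one inequality controls both parts of the $\lb$ norm.
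\end{rema}

\begin{rema}
The other steps adapt known ideas. The approximate solutions are obtained by time stepping, as in \cite{CS}, with a truncated kernel, as in vortex methods \cite{MB}. Uniqueness is proved by Yudovich's energy method, with a splitting of the velocity in the spirit of \cite{Vi,CK}; see \cite{AB,BEK} for other energy estimates with $\bmo$ vorticity. Both steps rely on Lemma~\ref{kernel}, and they replace the appeals made in \cite{BK} to the theorems of Yudovich and Vishik.
\end{rema}

Section~2 contains the estimates on the flow and on the velocity. The composition estimate is proved in Section~3, and Theorem~\ref{main} in Section~4.

\section{Functional spaces}

We take two classical facts for granted (see \cite{Gr,MB}).
\begin{itemize}
\item[(F1)] If $f\in L^p$, then $K\ast f$ converges absolutely almost everywhere and $\|K\ast f\|_{L^q}\le C_p\|f\|_{L^p}$ with $\frac1q=\frac1p-\frac12$ (Hardy--Littlewood--Sobolev). This field has divergence $0$ and curl $f$. If also $f\in L^2$, then $\|\nabla (K\ast f)\|_{L^2}=\|f\|_{L^2}$ (Plancherel).
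\item[(F2)] $L^p\cap\bmo$ embeds continuously in $L^r$ for $p\le r<\infty$.
\end{itemize}

Lengths will be measured on the doubly logarithmic scale
$$
\ell(r):=\ln\Big(1+\ln^+\frac1r\Big),\qquad r>0,
$$
so that the denominator in the $\lb$ norm is $1+\ell(r_2)-\ell(r_1)$. The function $\ell$ is a decreasing bijection from $]0,1]$ onto $[0,\infty[$ and vanishes on $[1,\infty[$. It satisfies
\begin{equation}\label{ell}
|\ell'(r)|\le\frac1{r(1+\ln^+\frac1r)}\quad(r\ne1),\qquad \ell(r)\le\ell(\lambda r)+\ln\lambda\quad(\lambda\ge1).
\end{equation}

\begin{Defin}
For a vector field $v$ and a homeomorphism $\psi$ of $\R^2$, let
\begin{align*}
\|v\|_{LL}&:=\sup_{x\ne y}\frac{|v(x)-v(y)|}{|x-y|\big(1+\ln^+\frac1{|x-y|}\big)},\\
D(\psi)&:=\sup_{x\ne y}\big|\ell(|\psi(x)-\psi(y)|)-\ell(|x-y|)\big|.
\end{align*}
\end{Defin}

Clearly $D(\psi^{-1})=D(\psi)$. Moreover, for $r,R\in\,]0,1]$,
\begin{equation}\label{balls}
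\ell(r)=\ell(R)+D(\psi)\quad\Longrightarrow\quad\psi(B(x,r))\subset B(\psi(x),R),
\end{equation}
because $0<|x-y|<r$ gives $\ell(|\psi(x)-\psi(y)|)>\ell(r)-D(\psi)=\ell(R)$.

The usual Osgood estimate for flows takes the following form (compare \cite[Proposition 1]{BK}).

\begin{Prop}\label{flow}
Let $v(t,x)$ be piecewise constant in $t$, and smooth, bounded, Lipschitz and divergence-free in $x$. Then its flow $\psi_t$ is a measure preserving homeomorphism, and
$$
D(\psi_t)\le\int_0^t\|v(\tau)\|_{LL}\,d\tau.
$$
\end{Prop}

\begin{proof}
The first assertion follows from the theorems of Cauchy--Lipschitz and Liouville. For $x\ne y$ the positive function $z(t)=|\psi_t(x)-\psi_t(y)|$ satisfies $|\dot z|\le\|v\|_{LL}\,z\,(1+\ln^+\frac1z)$. By \eqref{ell}, $|\frac d{dt}\ell(z)|\le\|v\|_{LL}$ almost everywhere, and we integrate.
\end{proof}

Now fix a radial function $\chi\in C_0^\infty(B(0,1))$ equal to $1$ near the origin, and set
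$$
K_n(x):=\big(1-\chi(2^nx)\big)K(x),\qquad n\ge0.
$$
This kernel is smooth, and it is divergence-free since $x\cdot K(x)=0$. As the conjugate exponent $p'$ is larger than $2$, the kernel and all its derivatives belong to $L^{p'}$. Hence, for $f\in L^p$, the field $K_n\ast f$ is smooth, divergence-free, and bounded with all its derivatives.

\begin{Lemm}\label{kernel}
Let $M=\|f\|_{L^p\cap\bmo}<\infty$. For every $n\ge0$,
\begin{gather*}
\|K_n\ast f\|_{L^\infty}\le C_pM,\qquad \|\nabla K_n\ast f\|_{L^\infty}\lesssim(1+n)M,\\
\|K\ast f-K_n\ast f\|_{L^\infty}\lesssim2^{-n}M,\qquad \|K_n\ast f\|_{LL}\lesssim M.
\end{gather*}
\end{Lemm}

\begin{proof}
Since $K_0\in L^{p'}$ and $\nabla K_0\in L^2\cap L^\infty$, H\"older's inequality gives the first two bounds for $n=0$. Put $G_j:=K_{j+1}-K_j$. Then $G_j=2^jG_0(2^j\cdot)$, where $G_0$ is smooth, odd and supported in $B(0,1)$. Both $G_j$ and $\nabla G_j$ have integral zero, so in their convolution with $f$ at a point $x$ we may subtract $\av_{B(x,2^{-j})}(f)$ from $f$. Therefore
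$$
\|G_j\ast f\|_{L^\infty}\lesssim2^{-j}M,\qquad\|\nabla G_j\ast f\|_{L^\infty}\lesssim M.
$$
Summing over $j<n$ gives the first two bounds. Summing over $j\ge n$ gives the third, since $K_j\ast f\to K\ast f$ almost everywhere by dominated convergence. Finally, if $|x-y|=h$, then
$$
|K_n\ast f(x)-K_n\ast f(y)|\lesssim M\Big(h+\sum_{j\ge0}\min(h,2^{-j})\Big)\lesssim Mh\Big(1+\ln^+\frac1h\Big),
$$
which is the fourth.
\end{proof}

\section{The $\lb$ space}

We first record two direct consequences of the definition.

\begin{Prop}\label{basic}
{\rm (i)} The norm of $L^p\cap\lb$ is lower semicontinuous under weak convergence in $L^p$.

{\rm (ii)} Let $\|f\|_{L^p\cap\lb}\le1$ and let $O$ be a ball of radius $\eps\le\frac12$. For every ball $B\supset2O$ of radius $R\le1$,
\begin{equation}\label{near}
\av_O|f-\av_B(f)|\le2+\ell(\eps)-\ell(R).
\end{equation}
Moreover,
\begin{equation}\label{far}
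\av_O|f|\le3+\ell(\eps).
\end{equation}
\end{Prop}

\begin{proof}
(i) The norm is a supremum of seminorms which are continuous on $L^p$, and each of these is weakly lower semicontinuous.

(ii) The left side of \eqref{near} is at most $\av_O|f-\av_O(f)|+|\av_O(f)-\av_B(f)|$, and the definition bounds both terms. For \eqref{far}, take for $B$ the ball of radius $1$ concentric with $O$, and note that $|\av_B(f)|\le\|f\|_{L^p}\le1$.
\end{proof}

We come to the composition estimate. The quantity $\|\psi\|_*\ge1$ used in \cite{BK} satisfies $D(\psi)\le\ln\|\psi\|_*$, so the next statement contains \cite[Theorem 2]{BK}.

\begin{Theo}\label{comp}
For every measure preserving homeomorphism $\psi$ of $\R^2$ with $D(\psi)<\infty$,
$$
\|f\circ\psi\|_{L^p\cap\lb}\lesssim\big(1+D(\psi)\big)\|f\|_{L^p\cap\lb}.
$$
\end{Theo}

\begin{proof}
Normalize $\|f\|_{L^p\cap\lb}=1$, and write $D=D(\psi)$ and $g=f\circ\psi$. Fix a ball $B_1=B(x_1,r_1)$ with $r_1\le1$. We shall find a constant $c$ such that, for every ball $B_2\subset B_1$ of radius $r_2$,
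\begin{equation}\label{key}
\av_{B_2}|g-c|\le4\big(5+2D+\ell(r_2)-\ell(r_1)\big).
\end{equation}
This is enough. Indeed, $B_2=B_1$ is allowed in \eqref{key}, so
\begin{align*}
\av_{B_1}|g-\av_{B_1}(g)|&\le2\av_{B_1}|g-c|\lesssim1+D,\\
|\av_{B_2}(g)-\av_{B_1}(g)|&\le\av_{B_2}|g-c|+\av_{B_1}|g-c|\\
&\lesssim(1+D)\big(1+\ell(r_2)-\ell(r_1)\big).
\end{align*}
Also $\|g\|_{L^p}=\|f\|_{L^p}\le1$, so the mean oscillation of $g$ on a ball of radius larger than $1$ is at most $2$.

\subsection*{Step 1: choice of $c$}
We choose $c$ so that every ball $O$ of radius $\eps\le\frac12$ with $2O\subset\psi(2B_1)$ satisfies
\begin{equation}\label{small}
\av_O|f-c|\le3+D+\ell(\eps)-\ell(2r_1).
\end{equation}
If $\ell(2r_1)\le D$, then $c=0$ works by \eqref{far}. Otherwise define $R<1$ by $\ell(R)=\ell(2r_1)-D$. By \eqref{balls} the ball $B=B(\psi(x_1),R)$ contains $\psi(2B_1)$, and $c=\av_B(f)$ works by \eqref{near}.

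\subsection*{Step 2: averaging at one scale}
Given $B_2\subset B_1$, define $\eps\le\frac13$ by
$$
\ell(3\eps)=\ell(r_2)+D,
$$
and let $U$ be the union of the balls $B(y,\eps)$ with $y\in\psi(B_2)$. For $x\in B_2$, \eqref{balls} applied to $\psi^{-1}$ gives $B(\psi(x),3\eps)\subset\psi(B(x,r_2))\subset\psi(2B_2)$. Hence
$$
B(z,2\eps)\subset\psi(2B_2)\subset\psi(2B_1),\qquad\forall\,z\in U.
$$
In particular $|U|\le|\psi(2B_2)|=4|B_2|$, and \eqref{small} holds for $O=B(z,\eps)$ whenever $z\in U$. By the preservation of measure and Fubini's theorem,
\begin{align*}
\int_{B_2}|g-c|=\int_{\psi(B_2)}|f-c|
&\le\int_{\R^2}|f(y)-c|\,\frac{|U\cap B(y,\eps)|}{\pi\eps^2}\,dy\\
&=\int_U\av_{B(z,\eps)}|f-c|\,dz\\
&\le4|B_2|\big(3+D+\ell(\eps)-\ell(2r_1)\big).
\end{align*}
By \eqref{ell}, $\ell(\eps)\le\ell(r_2)+D+\ln3$ and $\ell(2r_1)\ge\ell(r_1)-\ln2$. Since $\ln6<2$, this proves \eqref{key}.
\end{proof}

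\section{Proof of Theorem \ref{main}}

We estimate a sequence of approximate solutions, pass to the limit, and then prove uniqueness. Throughout, $A=\|\omega_0\|_{L^p\cap\lb}$.

\subsection{A priori estimates}
For $n\ge1$ put $[t]_n=\lfloor nt\rfloor/n$ and define
$$
u^n(t)=K_n\ast\omega^n([t]_n),\qquad\omega^n(t)=\omega_0\circ(\psi^n_t)^{-1},
$$
where $\psi^n_t$ is the flow of $u^n$. This is an explicit recursion starting from $\psi^n_0={\rm Id}$. Once the flow is known up to time $k/n$, the function $\omega^n(k/n)\in L^p$ determines a smooth, bounded, Lipschitz and divergence-free field, which continues the flow up to time $(k+1)/n$.

\begin{Prop}\label{apriori}
There is an absolute constant $C$ such that, with $C_0=CA$,
$$
\|\omega^n(t)\|_{L^p\cap\lb}\le C_0\exp(C_0t),\qquad\forall\,t\ge0,\ \forall\,n\ge1.
$$
\end{Prop}

\begin{proof}
The function $V(t)=1+\int_0^t\|u^n(\tau)\|_{LL}\,d\tau$ is finite, piecewise affine and nondecreasing. Theorem~\ref{comp} and Proposition~\ref{flow} give
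$$
\|\omega^n(t)\|_{L^p\cap\lb}\lesssim AV(t).
$$
By Lemma~\ref{kernel}, it follows that $V'(t)=\|u^n(t)\|_{LL}\lesssim AV([t]_n)\le AV(t)$ almost everywhere. Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Existence}
By Lemma~\ref{kernel} and Proposition~\ref{apriori}, the fields $u^n$ are bounded on $[0,T]\times\R^2$, uniformly in $n$, for each $T$. Let $\varphi\in C_0^\infty(\R_+\times\R^2)$. Differentiating in time the identity $\int\omega^n(t)\varphi(t)\,dx=\int\omega_0(x)\varphi(t,\psi^n_t(x))\,dx$, we obtain
\begin{equation}\label{weak}
\int\omega^n(t)\varphi(t)\,dx-\int\omega_0\varphi(0)\,dx=\int_0^t\!\!\int(\partial_t\varphi+u^n\cdot\nabla\varphi)\,\omega^n\,dx\,d\tau.
\end{equation}
Since $\|\omega^n(t)\|_{L^p}=\|\omega_0\|_{L^p}$, this shows that for each $\phi\in C_0^\infty(\R^2)$ the functions $t\mapsto\int\omega^n(t)\phi\,dx$ are bounded and Lipschitz on $[0,T]$, uniformly in $n$. The Arzel\`a--Ascoli theorem, a diagonal extraction and the density of $C_0^\infty$ in $L^{p'}$ give a subsequence and a weakly continuous $\omega:\R_+\to L^p$ such that
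$$
\int\omega^n(t)\phi\,dx\longrightarrow\int\omega(t)\phi\,dx\quad\text{locally uniformly in $t$},\qquad\forall\,\phi\in L^{p'}.
$$
Thus both $\omega^n(t)$ and $\omega^n([t]_n)$ tend weakly to $\omega(t)$. Propositions~\ref{basic}(i) and~\ref{apriori} now yield \eqref{bound}.

Set $u=K\ast\omega$. For $m\le n$, Lemma~\ref{kernel} gives
$$
|u^n(t,x)-u(t,x)|\lesssim\big|K_m\ast\big(\omega^n([t]_n)-\omega(t)\big)(x)\big|+2^{-m}C_0\exp(C_0t).
$$
For fixed $m$ the first term tends to $0$, because $K_m\in L^{p'}$. Letting then $m\to\infty$, we see that $u^n\to u$ pointwise. By dominated convergence, $u^n\cdot\nabla\varphi\to u\cdot\nabla\varphi$ in $L^{p'}$ at each time. The inner integral on the right of \eqref{weak} therefore converges for every $\tau$, and it is uniformly bounded. Hence \eqref{weak} holds for $(u,\omega)$, and taking $t$ large shows that this pair is a weak solution.

\subsection{Uniqueness}
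Let $T<\infty$ and let $(v,\theta)$ be a weak solution on $[0,T[$ with datum $\omega_0$, such that $v$ is bounded and $\theta\in L^\infty(0,T;L^p\cap L^2)$. By (F2) and Lemma~\ref{kernel}, these conditions hold whenever $\theta\in L^\infty(0,T;L^p\cap\bmo)$. In particular they hold for the solution $(u,\omega)$ just constructed. We show that $v=u$, which implies $\theta=\omega$.

We first return to \eqref{E}. By (F1), the field $v\cdot\nabla v=\theta v^\perp+\frac12\nabla|v|^2$ belongs to $L^\infty(0,T;L^2)$, and its curl is $\nabla\cdot(v\theta)$. Let $\mathbb P$ be the orthogonal projection of $L^2$ onto divergence-free fields, which leaves the curl unchanged. By the weak formulation, for almost every $t$ the field
$$
v(t)-K\ast\omega_0+\int_0^t\mathbb P(v\cdot\nabla v)\,d\tau\ \in L^q+L^2
$$
has zero curl and zero divergence. It is thus harmonic, and it vanishes by the mean value property. The same is true with $u$ in place of $v$. So, after a change on a null set of times, $w=u-v$ is a Lipschitz function of $t$ with values in $L^2$, and
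$$
\partial_tw=-\mathbb P(v\cdot\nabla w+w\cdot\nabla u),\qquad w(0)=0.
$$
Moreover $\nabla w\in L^\infty(0,T;L^2)$ by (F1).

For $n\ge1$ write $u=a+b$ with $a=K_n\ast\omega$, and take the scalar product of the equation with $w$. We may integrate by parts in the terms containing $v$ and $b$, since these fields are bounded and $w\in H^1\cap L^\infty$. As $v$ and $w$ are divergence-free, the term containing $v$ disappears and
\begin{align*}
\frac12\frac d{dt}\|w\|_{L^2}^2&=-\int(w\cdot\nabla a)\cdot w\,dx+\int(w\cdot\nabla w)\cdot b\,dx\\
&\le\|\nabla a\|_{L^\infty}\|w\|_{L^2}^2+\|b\|_{L^\infty}\|w\|_{L^2}\|\nabla w\|_{L^2}.
\end{align*}
By Lemma~\ref{kernel} and \eqref{bound}, $\|\nabla a\|_{L^\infty}=O(n)$ and $\|b\|_{L^\infty}=O(2^{-n})$ uniformly on $[0,T]$. Hence there is $\Lambda>0$, independent of $n$, such that
$$
\frac d{dt}\|w\|_{L^2}^2\le\Lambda n\big(\|w\|_{L^2}^2+4^{-n}\big)\qquad\text{a.e. on }[0,T].
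$$
Gronwall's lemma gives $\|w(t)\|_{L^2}^2\le4^{-n}e^{\Lambda nt}$, which is at most $(e/4)^n$ for $t\le1/\Lambda$. Letting $n\to\infty$, we get $w(t)=0$ for these times. Repeating the argument finitely many times, with the same $\Lambda$, gives $w=0$ on $[0,T]$. Theorem~\ref{main} is proved. \qed

\begin{rema}
We also recover the continuity $\omega\in C(\R_+,L^r)$, $p\le r<\infty$, noted in \cite{BK}. By (F2) and the construction, $\omega$ is weakly continuous in $L^r$ and $\|\omega(t)\|_{L^r}\le\|\omega_0\|_{L^r}$. By the limit form of \eqref{weak}, $s\mapsto-\omega(t-s)$ is a weak solution on $[0,t[$ with datum $-\omega(t)\in L^p\cap\lb$. By uniqueness and weak continuity it agrees on $[0,t]$ with the solution constructed from this datum, which gives the reverse inequality. A weakly continuous curve of constant norm in $L^r$ is strongly continuous.
\end{rema}

\end{document}
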